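\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumptions}{Assumptions}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\dd}{\,\mathrm d}

\title{Minimax Rates for Combined Concurrent and Historical\\ Functional Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the function-on-function regression of Kneip, Liebl and Otto (2026), which has a concurrent coefficient $\alpha(t)$ and a historical coefficient $\beta_t$. Their rate for $\alpha(t)$ is slower than $n^{-1/(2\tau)}$, where $k^{-\tau}$ is the order of a lower bound on the covariance eigenvalues. Under the same assumptions, we obtain the rate $n^{-1/(2\tau)}+p^{-\gamma/\tau}$ at every $t$ and the rate $n^{-1/(2(\tau-2\gamma))}+p^{-\gamma/\tau}$ at almost every $t$. Here $\gamma$ is the H\"older exponent of the curves and $p\le\infty$ is the number of grid points. For fully observed curves the second rate can be as fast as $n^{-1/2}$, even if the predictor is very smooth.

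We prove that the second rate is minimax optimal if $\tau>2\gamma+2$, and for every $\tau$ if the grid is not too dense. The threshold is sharp: for $\tau\le2\gamma+2$ and a known Gaussian predictor law, one fully observed pair of curves determines $\alpha$. We also obtain the optimal exponent for the historical coefficient.
\end{abstract}

\section{Introduction}

When a response curve is regressed on a predictor curve, both the present value and the past of the predictor may matter. \citet{KLO}, henceforth KLO, added a concurrent term to the historical model of \citet{MR} and studied
\begin{equation}\label{model}
Y(t)=\alpha_0(t)+\alpha(t)X(t)+\int_0^t\beta(t,v)X(v)\dd v+\varepsilon(t),\qquad t\in[0,1].
\end{equation}
Estimating $\alpha(t)$ is ill-posed, because integrals of $X$ approximate $X(t)$ arbitrarily well. Suppose that the curves have H\"older exponent $\gamma=d+\kappa$, that $\beta_t=\beta(t,\cdot)$ has $m$ derivatives, and that the covariance eigenvalues of $X$ are at least of order $k^{-\tau}$. The main estimation result of KLO, their Theorem~4.3, is
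\begin{equation}\label{old}
\|\widehat\beta_t-\beta_t\|_{\Gamma_{\delta,t}}=O_P(n^{-\varphi/2}),\quad
\widehat\alpha(t)-\alpha(t)=O_P(n^{-\varphi/(2\tau)}),\quad
\varphi=\frac{2d+\kappa+2m+1}{2d+\kappa+2m+2},
\end{equation}
in a prediction semi-norm recalled below. They read \eqref{old} as a trade-off in which smooth predictors help with $\beta_t$ and hurt with $\alpha(t)$. They give no lower bounds, and we know of no later improvement.

This paper determines how far \eqref{old} can be improved without adding assumptions. Among estimators that use the responses only at time $t$, as that of KLO does, the optimal rate for $\alpha(t)$ is $n^{-1/(2\tau)}$. Neighbouring response values allow much more. The error process inherits the regularity of $Y$, so local differencing removes most of it. Differencing also brings in the unknown values of $\alpha$ near $t$, and we eliminate them by solving a linear integral equation with a contractive kernel. For fully observed curves this gives the rate
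\[
n^{-1/(2q)},\qquad q=\tau-2\gamma\ge1.
\]
Only the gap between eigenvalue decay and path regularity enters, so smoothness in itself does no harm. For example, take curves of Brownian type, with $\tau=2$, $d=0$ and $\kappa<1/2$, and let $m=2$. The exponent for $\alpha(t)$ in \eqref{old} is below $11/52$. Ours is $1/(4-4\kappa)$, which tends to $1/2$ as $\kappa\uparrow1/2$.

Several ingredients come from earlier work. Weights formed from the residuals of a penalized regression of one regressor on the others are the basis of the bias-aware estimators of \citet{AKK}. We control the sample design by the small-ball method of \citet{KM}. \citet{DS} use local differencing to estimate a constant slope from one realization of a pair of Gaussian fields. On the line, they show that this is possible when the regressor is less than half a derivative smoother than the error. Our threshold $q=2$ is the counterpart of theirs for a varying coefficient, a historical term and a general covariance. For the historical coefficient, the exponent we obtain is the one familiar from scalar-on-function regression \citep{CKS}, and we claim little novelty for that part. Related problems with scalar responses are treated by \citet{CH} and \citet{JS} for linear functionals of a slope, and by \citet{KPS} for points of impact.

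Section~\ref{s:id} states the assumptions and characterizes when one pair of curves identifies $\alpha$. Section~\ref{s:est} defines the estimators, and Section~\ref{s:asy} gives the upper and lower bounds. Section~\ref{s:con} lists what remains open. All proofs are in the Supplement.

\section{Identifiability from a Single Pair of Curves}\label{s:id}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2[0,1]$, and $|E|$ for Lebesgue measure. The function $\beta_u=\beta(u,\cdot)$ is extended by zero beyond $u$. For $d\in\mathbb N_0$ and $\kappa\in(0,1]$, let
\[
\|f\|_{d,\kappa}=\max_{i\le d}\|f^{(i)}\|_\infty+\sup_{u\ne v}\frac{|f^{(d)}(u)-f^{(d)}(v)|}{|u-v|^\kappa}.
\]
Let $X^\mu=X-\E X$ have covariance kernel $\sigma_X$ and covariance operator $\Gamma_X$, with positive eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenfunctions $\psi_j$. Put
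\[
S_k(u)=\sum_{j\le k}\psi_j(u)^2,\qquad
\delta_u=X^\mu-\frac{\sigma_X(u,\cdot)}{\sigma_X(u,u)}X^\mu(u),\qquad
\|b\|_{\Gamma_{\delta,u}}^2=\E\langle b,\delta_u\rangle^2 .
\]
The following conditions restate Assumptions A.1--A.6 of KLO.

\begin{assumptions}\
\begin{enumerate}[label=\textbf{A.\arabic*},itemsep=1pt]
\item The paths of $X$ and $Y$ are continuous.
\item $\E\|X\|_{d,\kappa}^6<\infty$, $\E\|Y\|_{d,\kappa}^3<\infty$ and $\inf_u\sigma_X(u,u)>0$. For some $C_4<\infty$, all $u$ and all $b\in L^2[0,1]$, we have $\E\langle b,\delta_u\rangle^4\le C_4\|b\|_{\Gamma_{\delta,u}}^4$.
\item $\alpha_0,\alpha,\beta$ are continuous. For some $m\ge2$ and all $u$, we have $\beta_u\in W^{m,2}[0,u]$ and $\beta_u\perp\Ker\Gamma_X$.
\item $\varepsilon$ is centered and independent of $X$.
\item $\sup_kk^2\lambda_k<\infty$ and $\inf_kk^\tau\lambda_k>0$. For every $u$, $\liminf_kS_k(u)/k>0$.
\item The sample $(X_i,Y_i)_{i\le n}$ consists of independent copies of $(X,Y)$.
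\end{enumerate}
\end{assumptions}

Throughout,
\[
\gamma=d+\kappa,\qquad q=\tau-2\gamma,\qquad \tau_0=\max\{2,2\gamma+1\},\qquad
\varphi^*=\frac{2m+\tau_0}{2m+\tau_0+1}>\varphi .
\]
Let $E_N=\{u:S_k(u)\ge k/N\text{ for all }k\ge N\}$. We call $t\in(0,1]$ \emph{regular} if there is an $N$ such that $|E_N\cap[t-h,t]|\ge3h/4$ for all small $h$. If the last condition in A.5 holds uniformly in $u$, then every $t$ is regular.

\begin{lemma}\label{l:basic}
Let A.1--A.5 hold.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $\lambda_k=O(k^{-\tau_0})$. Hence $\tau\ge\tau_0$ and $q\ge1$. If $\kappa=1$, then $\tau>\tau_0$.
\item Almost every $t$ is regular, and so is every $t$ in a dense open set.
\end{enumerate}
\end{lemma}

Theorem~2.4 of KLO identifies $\alpha$ from the joint law of $(X,Y)$. For $q\le2$ a much stronger form of identification holds.

\begin{theorem}[Identification from one pair]\label{t:id}
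Let A.1--A.5 hold with $X$ Gaussian and $q\le2$, and let $t\in(0,1]$. There are statistics $T_1,T_2,\dots$ of one fully observed pair $(X,Y)$, constructed from the law of $X$ and from $(d,\kappa)$ alone, such that $T_i\to\alpha(t)$ almost surely. For every $q>2$ there is a Gaussian predictor law for which no such statistics exist.
\end{theorem}

From now on the law of $X$ is unknown and need not be Gaussian.

\section{Estimation}\label{s:est}

The curves are observed at the grid points $u_j=(j-1)/(p-1)$, $j=1,\dots,p$. For a function $x$, let $\tilde x(u)$ be the value at $u$ of the polynomial of degree at most $d$ that interpolates $x$ at the $d+1$ grid points nearest to $u$. Taylor's formula gives
\begin{equation}\label{interp}
\|\tilde x-x\|_\infty\le C\|x\|_{d,\kappa}\,p^{-\gamma}.
\end{equation}
Full observation is included as the case $p=\infty$, $\tilde x=x$. Fix $t\in(0,1]$, which need not be a grid point.

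\paragraph{Historical coefficient.}
Let $\|b\|_m^2=\int_0^t(b^2+(b^{(m)})^2)$, and let $(\widehat c,\widehat a,\widehat\beta_t)$ minimize
\begin{equation}\label{spline}
\frac1n\sum_{i=1}^n\big(\tilde Y_i(t)-c-a\tilde X_i(t)-\langle b,\tilde X_i\rangle\big)^2+\rho\|b\|_m^2,
\qquad\rho=n^{-\varphi^*}+p^{-2\gamma},
\end{equation}
over $\mathbb R^2\times W^{m,2}[0,t]$. Profiling out $(c,a)$ gives the orthogonalized spline of KLO, apart from the quadrature and the low-order part of the penalty. We do not use $\widehat a$ to estimate $\alpha(t)$.

\paragraph{Ridge weights.}
For $u\in[0,1]$ and $\mu>0$, define
\[
\widehat F_u(\mu)=\min_{c\in\mathbb R,\,b\in L^2[0,1]}\ \frac1n\sum_{i=1}^n\big(\tilde X_i(u)-c-\langle b,\tilde X_i\rangle\big)^2+\mu\|b\|^2,
\qquad\widehat k_u(\mu)=\widehat F_u(\mu)/\mu .
\]
If $\widehat F_u(\mu)>0$, let $w_{i,u}$ be the $i$th residual of this regression divided by $\widehat F_u(\mu)$, and put
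\[
f_u=\frac1n\sum_iw_{i,u}\tilde X_i,\qquad g_u=\frac1n\sum_iw_{i,u}\tilde Y_i .
\]
The normal equations say that $\sum_iw_{i,u}=0$ and $f_u=\widehat b/\widehat k_u(\mu)$ in $L^2$, where $\widehat b$ is the minimizer. It follows that
\begin{equation}\label{normal}
f_u(u)=1,\qquad\|f_u\|^2+\frac\mu n\sum_iw_{i,u}^2=\frac1{\widehat k_u(\mu)} .
\end{equation}
Up to noise, $g_u(v)$ equals $\alpha(v)f_u(v)+\langle\beta_v,f_u\rangle$, and the second term is small when $\widehat k_u(\mu)$ is large. This suggests the \emph{pointwise estimator}
\[
\check\alpha(t)=g_t(t),\qquad\text{with }\ \mu=n^{-1}+p^{-2\gamma}\ \text{ and }\ \check h=1/\widehat k_t(\mu).
\]
If $\widehat k_t(\mu)=0$, we set $\check\alpha(t)=0$ and $\check h=\infty$.

\paragraph{Differencing.}
Let $\Lambda=4^{4d+1}$. For each window length $h=2^{-j}t\ge1/n$, $j\in\mathbb N_0$, put
\[
\mu_h=h^{2\gamma}/n+p^{-2\gamma},\qquad G=\{u\in[t-h,t]:\widehat k_u(\mu_h)\ge4\Lambda/h\}.
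\]
Call $h$ \emph{admissible} if $t\in G$ and $|G|\ge h/2$. For admissible $h$, compute $f_u$ and $g_u$ with $\mu=\mu_h$, and let $\mathcal K$ be the reproducing kernel of the polynomials of degree at most $d$ in $L^2(G)$. For $u\in G$ define
\[
\nabla_ux=x(u)-\int_G\mathcal K(u,v)x(v)\dd v,\qquad
(Mx)(u)=\int_G\mathcal K(u,v)f_u(v)x(v)\dd v .
\]
The functional $\nabla_u$ annihilates these polynomials, and $\nabla_u(\alpha f_u)=\alpha(u)-(M\alpha)(u)$. We show in the Supplement that $M$ has norm at most $1/2$ on the bounded measurable functions on $G$. So there is a unique bounded solution $\widehat\alpha_h$ of
\begin{equation}\label{inteq}
\widehat\alpha_h(u)-(M\widehat\alpha_h)(u)=\nabla_ug_u,\qquad u\in G.
\end{equation}
Let $\widehat h$ be the minimum of $\check h$ and all admissible $h$. Our estimator is
\[
\widehat\alpha(t)=\check\alpha(t)\ \text{ if }\widehat h=\check h,\qquad
\widehat\alpha(t)=\widehat\alpha_{\widehat h}(t)\ \text{ otherwise}.
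\]
It is linear in the responses. It requires $(d,\kappa)$, but neither $\tau$ nor $m$.

\section{Asymptotic Results}\label{s:asy}

To state uniform results, we fix the constants in the assumptions. Let $\mathcal P(C_0)$ be the class of models that satisfy A.1--A.6 with $E_N=[0,1]$ for some $N\le C_0$, and for which each of
\begin{gather*}
\E\|X\|_{d,\kappa}^6,\quad\E\|Y\|_{d,\kappa}^3,\quad\sup_u\sigma_X(u,u)^{-1},\quad C_4,\quad\|\alpha\|_\infty,\quad\|\beta\|_\infty,\\
\sup_u\|\beta_u\|_{W^{m,2}[0,u]},\quad\sup_kk^2\lambda_k,\quad\sup_k(k^\tau\lambda_k)^{-1}
\end{gather*}
is at most $C_0$. Our first result shows that $\widehat h$ is a computable measure of the squared error. It needs no spectral assumption.

\begin{proposition}\label{p:finite}
Under A.1--A.4 and A.6, for all $n$ and $p\ge d+2$,
\[
\E\big[(\check\alpha(t)-\alpha(t))^2/\check h\big]+\E\big[(\widehat\alpha(t)-\alpha(t))^2/\widehat h\big]\le C,
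\]
where $C$ depends only on $d$, $\|\alpha\|_\infty$, $\|\beta\|_\infty$, $\E\|X\|_{d,\kappa}^2$ and $\E\|Y\|_{d,\kappa}^2$.
\end{proposition}

\begin{theorem}[Upper bounds]\label{t:upper}
Let A.1--A.6 hold, and let $n\to\infty$ with $p\to\infty$ or $p=\infty$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item For every $t\in(0,1]$, $\|\widehat\beta_t-\beta_t\|_{\Gamma_{\delta,t}}=O_P(n^{-\varphi^*/2}+p^{-\gamma})$. The root mean squared error of the fit \eqref{spline} as a prediction of $\E(Y(t)\mid X)$ at a new curve has the same order.
\item For every $t\in(0,1]$, the errors of $\check\alpha(t)$ and $\widehat\alpha(t)$ are $O_P(n^{-1/(2\tau)}+p^{-\gamma/\tau})$.
\item For every regular $t$, and hence for almost every $t$,
\[
\widehat\alpha(t)-\alpha(t)=O_P\big(n^{-1/(2(\tau-2\gamma))}+p^{-\gamma/\tau}\big).
\]
\end{enumerate}
For each $t\in(0,1]$, all three bounds hold uniformly over $\mathcal P(C_0)$.
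\end{theorem}

KLO assume that $p$ is at least of order $n^{1/(2\kappa)}$ if $d=0$, and of order $\sqrt n$ if $d\ge1$. In both cases $p^{-2\gamma}=O(n^{-1})$. Thus (a) and (b) improve both exponents in \eqref{old}, at every $t$ and under the same hypotheses. Part (c) gives the parametric rate when $\tau=2\gamma+1$ and the grid is dense enough.

We turn to optimality. Call $r=r(n,p)$ a \emph{lower rate} for a family of estimators if there are $c,C_0>0$ with the following property. For all large $n$ and $p\le\infty$, each estimator in the family has error at least $cr$ with probability at least $c$ under some model in $\mathcal P(C_0)$.

\begin{theorem}[Lower bounds]\label{t:lower}
Fix $t\in(0,1]$, $d$, $\kappa$, $m$ and any $\tau$ permitted by Lemma~\ref{l:basic}(a).
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item If $\kappa<1$, then $n^{-\varphi^*/2}$ is a lower rate for all estimators of $\beta_t$ in $\|\cdot\|_{\Gamma_{\delta,t}}$. If $\kappa=1$, the same is true with any larger exponent in place of $\varphi^*$.
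\item $n^{-1/(2\tau)}$ is a lower rate for estimators of $\alpha(t)$ based on $(X_i,Y_i(t))_{i\le n}$.
\item For all estimators of $\alpha(t)$, $p^{-\gamma/\tau}$ is a lower rate. If $q>2$, so is $n^{-1/(2q)}$.
\end{enumerate}
\end{theorem}

Together, the two theorems show that, for large $C_0$, the minimax rate for $\alpha(t)$ over $\mathcal P(C_0)$ is
\begin{equation}\label{minimax}
n^{-1/(2q)}+p^{-\gamma/\tau}\qquad\text{whenever }\ q>2\ \text{ or }\ p=O\big(n^{\tau/(2\gamma q)}\big).
\end{equation}
Since $\tau/(2\gamma q)=1/(2\gamma)+1/q$, this covers the coarsest grids allowed by KLO for every $\tau$. The smoothness $m$ of the historical coefficient does not appear in \eqref{minimax}. The reason is that A.5 admits predictors for which a single smooth integral reproduces a small multiple of $X(t)$ very accurately. The proof of Theorem~\ref{t:lower} constructs such predictors.

\section{Conclusion}\label{s:con}

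The trade-off described by KLO is real for estimators that use the response only at time $t$. With the whole response curve, the rate for the concurrent effect is governed by $\tau-2\gamma$ and by the grid.

Two questions remain open. First, we have not determined the minimax rate when $q\le2$, the grid is denser than in \eqref{minimax}, and the predictor law is unknown. Theorem~\ref{t:id} shows that, with full observation, no lower bound in this range can come from a single Gaussian predictor law. Second, when A.5 is not uniform in $u$, we do not know the best rate on the nowhere dense null set of points that are not regular. There we have only Theorem~\ref{t:upper}(b).

\clearpage
\part*{Supplement}
\appendix
The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on $n$ or $p$, and in Appendix~\ref{a:B} they are uniform over $\mathcal P(C_0)$.

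\section{Proofs for Section 2 -- Identifiability}

\subsection{Proof of Lemma \ref{l:basic}}

(a) Let $\Pi$ project onto the piecewise polynomials of degree at most $d+1$ on $J$ equal cells. Then
\[
\sum_{j>(d+2)J}\lambda_j\le\E\|X^\mu-\Pi X^\mu\|^2\le CJ^{-2\gamma}.
\]
Monotonicity gives $\lambda_k=O(k^{-2\gamma-1})$, and A.5 gives $\lambda_k=O(k^{-2})$. If $\kappa=1$, then $X^{(d+1)}\in L^\infty$, and $\|X-\Pi X\|$ is at most $CJ^{-\gamma}$ times the $L^2$ distance from $X^{(d+1)}$ to its cell averages. By dominated convergence the tail sum is $o(J^{-2\gamma})$, so $\lambda_k=o(k^{-\tau_0})$.

(b) The $\psi_j$ are continuous, so the sets $E_N$ are closed. By A.5 they cover $[0,1]$. Density points and interior points of any $E_N$ are regular. The claims follow from Lebesgue's density theorem and Baire's theorem. \hfill$\square$

\subsection{Proof of Theorem \ref{t:id}}

Let $q\le2$. Fix $I=[t-h,t]\subset[0,1]$, $\eta\in(0,1]$ and $R\in\mathbb N$. By Fatou's lemma and A.5,
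\[
2c_I:=\liminf_kk^{-1}\int_IS_k\in(0,1].
\]
We can therefore choose $0=k_0<k_1<\dots<k_R$ with $k_1\ge\eta^{-2}$ and
$s_r:=\int_I(S_{k_r}-S_{k_{r-1}})\ge c_Ik_r$.
Let $\Pi_r$ project onto the piecewise polynomials of degree at most $d$ on $\lceil\eta k_r\rceil$ equal cells of $I$, extended by zero. Put $H_r=1_I-\Pi_r$. This is an orthogonal projection, and $\|H_rY\|\le C\|Y\|_{d,\kappa}(\eta k_r)^{-\gamma}$. With the independent standard normal scores $\xi_j=\lambda_j^{-1/2}\langle X^\mu,\psi_j\rangle$, define
\[
T=\sum_{j\le k_R}\xi_jU_j,\qquad U_j=\frac{\langle Y,H_r\psi_j\rangle}{Rs_r\lambda_j^{1/2}}\quad\text{for }k_{r-1}<j\le k_r .
\]

Let $\mathcal B$ be the Hilbert--Schmidt operator with kernel $\beta$. Then
\[
\lambda_j^{-1/2}\,\E\big[\xi_j\langle Y,H_r\psi_j\rangle\big]
=\int_I\alpha\psi_j^2-\langle\alpha\psi_j,\Pi_r\psi_j\rangle+\langle\mathcal B\psi_j,H_r\psi_j\rangle .
\]
Summed over the $r$th block, the second term is at most $\|\alpha\|_\infty\operatorname{rank}\Pi_r\le C\eta k_r$ in absolute value. The third is at most $k_r^{1/2}\|\mathcal B\|_{HS}\le C\eta k_r$. Hence
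\[
|\E T-\alpha(t)|\le\sup_I|\alpha-\alpha(t)|+C\eta/c_I .
\]

Write $U_j=\sum_kA_{jk}\xi_k+e_j$, with $(e_j)$ independent of $(\xi_k)$. A Gaussian quadratic form has variance at most $2\sum_{j,k}A_{jk}^2$ and is uncorrelated with linear forms. So $\Var T\le2\sum_j\E U_j^2$. By Bessel's inequality and $\tau-2\gamma\le2$,
\[
\Var T\le\frac2{R^2}\sum_{r\le R}\frac{\E\|H_rY\|^2}{s_r^2\lambda_{k_r}}
\le\frac C{R^2}\sum_{r\le R}\frac{k_r^{\tau-2-2\gamma}}{c_I^2\eta^{2\gamma}}
\le\frac C{Rc_I^2\eta^{2\gamma}} .
\]
Let $T_i$ be this statistic for $h=t/i$, $\eta=c_I/i$ and $R=\lceil i^2c_I^{-2}\eta^{-2\gamma}\rceil$. Then $\E T_i\to\alpha(t)$ and $\sum_i\Var T_i<\infty$, so $T_i\to\alpha(t)$ almost surely.

For $q>2$, Section~\ref{a:lower} constructs two models with the same Gaussian predictor, different values of $\alpha(t)$, and finite Kullback--Leibler divergence. Their laws are not mutually singular, which proves the last assertion. \hfill$\square$

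\section{Proofs for Section 4 -- Asymptotic Results}\label{a:B}

Define
\[
r_i(v)=\tilde Y_i(v)-\alpha_0(v)-\alpha(v)\tilde X_i(v)-\langle\beta_v,\tilde X_i\rangle-\varepsilon_i(v),\qquad
\bar r^2=\frac1n\sum_i\|r_i\|_\infty^2 .
\]
By \eqref{model} and \eqref{interp}, $\E\bar r^2\le Cp^{-2\gamma}$.

\subsection{Proof of Proposition \ref{p:finite}}

Let $\E_X$ denote expectation given $X_1,\dots,X_n$. The weights, the sets $G$ and the choice of estimator depend only on these curves. Put $\Xi=1+p^{2\gamma}\E_X\bar r^2$, with $\Xi=1$ if $p=\infty$. Then $\E\,\Xi\le C$.

Let $h$ be admissible and $I=[t-h,t]$. The Remez inequality states that $\sup_I|P|\le(4h/|E|)^d\sup_E|P|$ for polynomials $P$ of degree at most $d$ and measurable $E\subset I$. The set $E=\{v\in G:P(v)^2\le(4/h)\int_GP^2\}$ has measure at least $h/4$. Hence $\sup_IP^2\le(\Lambda/h)\int_GP^2$, and therefore
\[
\int_G\mathcal K(u,v)^2\dd v=\mathcal K(u,u)\le\Lambda/h .
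\]
So $\nabla_u$ is a measure on $I$ of total variation at most $1+\Lambda^{1/2}$. By \eqref{normal}, $\|f_u\|^2\le h/(4\Lambda)$ on $G$. The Cauchy--Schwarz inequality then gives $\int_G|\mathcal K(u,v)f_u(v)|\dd v\le1/2$, which is the claimed bound on $M$.

Since the weights sum to zero, $\nabla_ug_u=\alpha(u)-(M\alpha)(u)+e(u)$, where
\[
e(u)=\nabla_u\big(v\mapsto\langle\beta_v,f_u\rangle\big)+\frac1n\sum_iw_{i,u}\nabla_u\varepsilon_i+\frac1n\sum_iw_{i,u}\nabla_ur_i .
\]
For any fixed functional $\nabla_u$ of this form, A.4 and Taylor's formula give
\[
\E(\nabla_u\varepsilon)^2\le\E(\nabla_uY)^2\le Ch^{2\gamma}.
\]
The $\varepsilon_i$ are centered, independent, and independent of the predictors. Using \eqref{normal}, we obtain for $u\in G$
\begin{equation}\label{ebound}
\E_Xe(u)^2\le C\|f_u\|^2+C\Big(\frac{h^{2\gamma}}n+\E_X\bar r^2\Big)\frac1n\sum_iw_{i,u}^2
\le\frac{C\,\Xi}{\widehat k_u(\mu_h)}\le C\,\Xi h .
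\end{equation}
By \eqref{inteq}, $\widehat\alpha_h(t)-\alpha(t)=\sum_{j\ge0}(M^je)(t)$. This is the integral of $e$ against a signed measure that depends only on the predictors and has total variation at most $2$. Minkowski's inequality yields $\E_X(\widehat\alpha_h(t)-\alpha(t))^2\le C\,\Xi h$.

For $\check\alpha(t)$, replace $\nabla_u$ by evaluation at $t$ and $h^{2\gamma}$ by $1$. The first two inequalities of \eqref{ebound} then give $\E_X(\check\alpha(t)-\alpha(t))^2\le C\,\Xi\check h$. Divide by $\widehat h$ or $\check h$ and take expectations. \hfill$\square$

\subsection{Auxiliary result for the proof of Theorem \ref{t:upper}}

Let $\mathcal H$ be either $L^2[0,1]$, with $m'=0$, or $W^{m,2}[0,t]$, with $m'=m$. Fix $u\in[0,1]$. For $\theta=(\theta_0,a,b)\in\mathbb R^2\times\mathcal H$, write $\theta(x)=\theta_0+ax(u)+\langle b,x\rangle$ and
\[
Q(\theta)=\E\theta(X)^2+\rho\|b\|_{\mathcal H}^2,\qquad
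\widehat Q(\theta)=\frac1n\sum_i\theta(\tilde X_i)^2+\rho\|b\|_{\mathcal H}^2 .
\]
Since $|a|\,\sigma_X(u,u)^{1/2}\le(\Var\theta(X))^{1/2}+\lambda_1^{1/2}\|b\|$, we have
\begin{equation}\label{abound}
a^2\le C\big(\E\theta(X)^2+\|b\|^2\big).
\end{equation}

\begin{lemma}\label{l:iso}
Let $p^{-2\gamma}\le\rho\le1$ and $\mathcal N=\rho^{-1/(2m'+\tau_0)}$. The following hold with constants independent of $u$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item For centered i.i.d.\ variables $e_i$ independent of the predictors,
\[
\E\sup_{Q(\theta)\le1}\Big(\frac1n\sum_ie_i\theta(X_i)\Big)^2\le\frac{C\mathcal N\,\E e_1^2}n .
\]
\item If $\mathcal N\le cn$ and $p\ge C$, then $P(\widehat Q(\theta)\ge cQ(\theta)\text{ for all }\theta)\ge1-C/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $\theta(X)=U+\langle b,\delta_u\rangle$, where $U$ is in the span of $1$ and $X^\mu(u)$. The two terms are orthogonal.

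(a) Expand in a $Q$-orthonormal basis $(\theta^j)$. The left side equals $n^{-1}\E e_1^2$ times
\[
\sum_j\E\theta^j(X)^2=2+\sum_j\frac{\nu_j}{\nu_j+\rho},
\]
where the $\nu_j$ are the eigenvalues of the form $\|b\|_{\Gamma_{\delta,u}}^2$ on $\mathcal H$. This form is dominated by $\langle b,\Gamma_Xb\rangle$, and the embedding $\mathcal H\to L^2$ has singular values $O(j^{-m'})$. The product inequality for singular values and Lemma~\ref{l:basic} give $\nu_{2j-1}\le C\lambda_jj^{-2m'}\le Cj^{-2m'-\tau_0}$. So the sum is at most $C\mathcal N$.

(b) By A.2 and the orthogonal decomposition, $\E\theta(X)^4\le C_1(\E\theta(X)^2)^2$ for some constant $C_1$. Let $Q(\theta)=1$. Then either $\rho\|b\|_{\mathcal H}^2\ge1/2$ or $\E\theta(X)^2\ge1/2$. In the second case the Paley--Zygmund inequality gives $\E\min(|\theta(X)|,1)\ge1/(8C_1)$. By symmetrization, contraction and (a), the variable
\[
\sup_{Q(\theta)\le1}\Big\{\E\min(|\theta(X)|,1)-\frac1n\sum_i\min(|\theta(X_i)|,1)\Big\}
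\]
has mean at most $C(\mathcal N/n)^{1/2}$. This is at most $1/(32C_1)$ if $\mathcal N/n$ is small enough. By the bounded differences inequality, the variable is at most $1/(16C_1)$ with probability at least $1-e^{-cn}$. On that event, by homogeneity,
\[
\frac1n\sum_i\theta(X_i)^2+\rho\|b\|_{\mathcal H}^2\ge cQ(\theta)\qquad\text{for all }\theta .
\]
By Chebyshev's inequality, $n^{-1}\sum_i\|X_i\|_{d,\kappa}^2\le C$ with probability at least $1-C/n$. On both events, \eqref{interp}, \eqref{abound} and $p^{-2\gamma}\le\rho$ give
\[
cQ(\theta)\le2\widehat Q(\theta)+Cp^{-2\gamma}(a^2+\|b\|^2)\le C\widehat Q(\theta)+Cp^{-2\gamma}Q(\theta).
\]
For large $p$ the last term is absorbed on the left.
\end{proof}

\subsection{Proof of Theorem \ref{t:upper}}

(a) Take $\mathcal H=W^{m,2}[0,t]$, $u=t$ and $\rho$ as in \eqref{spline}. Then $\mathcal N/n\le n^{-\varphi^*}\le\rho$, so Lemma~\ref{l:iso} applies for large $n$. Let $\theta=(\theta_0,a,b)$ be the minimizer of \eqref{spline} minus $(\alpha_0(t),\alpha(t),\beta_t)$. The normal equations and the Cauchy--Schwarz inequality give
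\[
\widehat Q(\theta)\le\widehat Q(\theta)^{1/2}\big(\bar r+\rho^{1/2}\|\beta_t\|_m\big)
+\frac1n\sum_i\varepsilon_i(t)\theta(X_i)+\frac1n\sum_i\varepsilon_i(t)\big(\theta(\tilde X_i)-\theta(X_i)\big).
\]
The first sum is $Q(\theta)^{1/2}O_P(\rho^{1/2})$ by Lemma~\ref{l:iso}(a). By A.4 and \eqref{interp}, the second is $(|a|+\|b\|)\,O_P(p^{-\gamma}n^{-1/2})$, which is $Q(\theta)^{1/2}O_P(n^{-1/2})$ by \eqref{abound}. Lemma~\ref{l:iso}(b) now yields $Q(\theta)=O_P(\rho)$. The mean squared prediction error is at most $Q(\theta)$ and at least $\|b\|_{\Gamma_{\delta,t}}^2$.

(b) Minimizing coordinatewise in the basis $(\psi_j)$ shows that
\begin{equation}\label{F}
F_u(\mu):=\min_{b\in L^2}\big\{\Var(X(u)-\langle b,X\rangle)+\mu\|b\|^2\big\}
=\mu\sum_j\frac{\lambda_j}{\lambda_j+\mu}\psi_j(u)^2 .
\end{equation}
By A.5, $\lambda_j\ge\mu$ for $j\le c\mu^{-1/\tau}$. Fix $N$. For $u\in E_N$ and small $\mu$, it follows that $F_u(\mu)/\mu\ge c\mu^{-1/\tau}$. Apply Lemma~\ref{l:iso}(b) with $\mathcal H=L^2$, $\rho=\mu$ and $a=1$. For small $\mu$ we obtain
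\begin{equation}\label{khat}
P\big(\widehat k_u(\mu)\ge c\mu^{-1/\tau}\big)\ge1-C/n
\qquad\text{if }u\in E_N,\ \ \mu\ge p^{-2\gamma},\ \ \mu^{-1/\tau_0}\le cn .
\end{equation}
Every $t$ lies in some $E_N$, and $\mu=n^{-1}+p^{-2\gamma}$ meets these conditions for large $n$. Thus $\widehat h\le\check h=O_P(\mu^{1/\tau})$, and Proposition~\ref{p:finite} gives the claim.

(c) Take $N$ from the definition of a regular point. Since $E_N$ is closed, $t\in E_N$. For a constant $D\ge1$, let $h$ be the smallest number of the form $2^{-j}t$ with
\[
h\ge D\big(n^{-1/q}+p^{-2\gamma/\tau}\big).
\]
Then $h\ge1/n$ and $h\to0$. We have $n^{-1}\le(h/D)^q$ and $p^{-2\gamma}\le(h/D)^\tau$, so $\mu_h\le2h^\tau/D$. Also $\mu_h\ge D^{2\gamma}n^{-\tau/q}$, and $\tau=q+2\gamma\le q(2\gamma+1)$ because $q\ge1$. Hence
\[
\mu_h^{-1/\tau_0}\le\mu_h^{-1/(2\gamma+1)}\le D^{-2\gamma/(2\gamma+1)}\,n .
\]
Fix $D$ so large that \eqref{khat} applies and its lower bound is at least $4\Lambda/h$. Then $P(u\notin G)\le C/n$ for every $u\in E_N\cap[t-h,t]$, including $u=t$. By Fubini's theorem and Markov's inequality, $G$ misses at most measure $h/4$ of this set with probability at least $1-C/n$. Since the set has measure at least $3h/4$, the length $h$ is admissible with probability at least $1-C/n$. On that event $\widehat h\le h$, and Proposition~\ref{p:finite} completes the proof. \hfill$\square$

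\subsection{Auxiliary results for the proof of Theorem \ref{t:lower}}

Let $\tau'\in[\tau_0,\tau]$, with $\tau'>\tau_0$ if $\kappa=1$. Let $\xi$ and $\xi_{lj}$ be i.i.d., standard normal if $\tau'>2\gamma+1$ and symmetric signs otherwise. Fix a smooth $B:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-\frac34,\frac34)$. For a center $t_0\in[3t/4,1]$, define on $[0,1]$
\[
B_{lj}(u)=B(2^l(u-t_0)-j),\qquad\sigma_l=2^{-l(\tau'-1)/2},\qquad
Z=\sum_{l\ge0}\sigma_l\sum_{j\in\mathbb Z}\xi_{lj}B_{lj}.
\]
Fix an integer $r>(\tau'-1)/2$. We use two estimates.

\begin{itemize}
\item[(H)] If $\|x_l^{(i)}\|_\infty\le A_l2^{l(i-\gamma)}$ for $0\le i\le d+1$, then $\|\sum_lx_l\|_{d,\kappa}\le C\sum_lA_l$. If $\kappa<1$, the norm is also at most $C\sup_lA_l$.

Indeed, an increment of $x_l^{(d)}$ over distance $h$ is at most $2A_l2^{-l\kappa}\min(1,2^lh)$, and one sums over $l$.

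\item[(V)] If a signed measure $\nu$ of total variation at most $1$ lives on an interval of length $h$ and annihilates polynomials of degree less than $r$, then $\Var\int Z\dd\nu\le Ch^{\tau'-1}$.

Indeed, level $l$ contributes at most $C\sigma_l^2\min(1,(2^lh)^{2r})$.
\end{itemize}

For $\tau'=\tau$ we also need a perturbation of $Z$. Fix $\phi\in C_c^\infty(0,t/2)$ with $\|\phi\|=1$ that equals a positive constant on some interval $J$. For $L\in\mathbb N$, put
\[
a=2^{-L/2},\qquad Z_L=\sum_{l\le L}\sigma_l\xi_{l0},\qquad W=a(Z(t_0)-Z_L)+a^\tau\xi .
\]
Since $Z(t_0)=\sum_l\sigma_l\xi_{l0}$ and $a\sigma_L=a^\tau$, we have $\E W^6\le Ca^{6\tau}$. Define
\begin{equation}\label{design}
X=Z+\big(aZ_L-\langle\phi,Z\rangle\big)\phi+W\phi_*,
\end{equation}
with one of two choices of $\phi_*$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $\phi_*=\phi$.
\item For large finite $p$ with $a^\tau\le p^{-\gamma}$, let $\phi_*=c_p\sum_j\zeta((p-1)(\cdot-u_j))$. Here $\zeta\in C_c^\infty(0,1)$ is fixed, nonnegative and nonzero, the sum is over the grid cells $[u_j,u_{j+1}]\subset J$, and $c_p\asymp1$ is chosen so that $\langle\phi,\phi_*\rangle=1$. This $\phi_*$ vanishes on the grid.
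\end{enumerate}
In both cases
\begin{equation}\label{reader}
X=Z\ \text{ on }[t/2,1],\qquad\langle\phi,X\rangle=aX(t_0)+a^\tau\xi .
\end{equation}

\begin{lemma}\label{l:design}
The processes $Z$ and \eqref{design} have injective covariance operators. They satisfy all conditions that $\mathcal P(C_0)$ places on the predictor, with $C_0$ independent of $L$, $p$ and $t_0$.
\end{lemma}

\begin{proof}
We treat \eqref{design}. For $Z$, delete the perturbation terms and read $\tau'$ for $\tau$.

\emph{Moments.} Apply (H) with $A_l=C\sigma_l2^{l\gamma}\max_j|\xi_{lj}|$, where the maximum is over the $O(2^l)$ bumps that meet $[0,1]$. In the Gaussian case the maximum has $L^6$ norm $O(\sqrt{l+1})$ and $\sigma_l2^{l\gamma}$ decays geometrically. In the other case $\kappa<1$ and $A_l$ is bounded. So $\E\|Z\|_{d,\kappa}^6\le C$. In case (ii), $\|\phi_*\|_{d,\kappa}\le Cp^\gamma\le Ca^{-\tau}$. Hence $\E\|X\|_{d,\kappa}^6\le C$ in both cases. Linear functionals of $X$ are series in independent normals or signs, so $C_4=3$ suffices.

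\emph{Injectivity.} Suppose that $\langle b,X\rangle=0$ almost surely. The covariance with $\xi$ gives $\langle b,\phi_*\rangle=0$. The covariances with $\xi_{lj}$, $l>L$, then show that $b-\langle b,\phi\rangle\phi$ is orthogonal to all these $B_{lj}$. It therefore vanishes at its Lebesgue points. Finally $\langle b,\phi\rangle=\langle b,\phi_*\rangle=0$, so $b=0$.

\emph{Eigenvalues.} Level $l$ of $Z$ has a covariance operator of rank $O(2^l)$ and norm $O(2^{-l\tau})$. For large $l$, this operator has at least $c2^l$ eigenvalues above $c2^{-l\tau}$, because the bumps with even $j$ have disjoint supports. Thus the eigenvalues of $Z$ are of exact order $k^{-\tau}$. The covariance forms of $X$ and $Z$ agree on $\{\phi,\phi_*\}^\perp$, so $\lambda_k\asymp k^{-\tau}$ by the min-max principle.

\emph{Eigenfunctions.} We first show that, uniformly in $u$ and small $\mu$,
\begin{equation}\label{two}
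F_u(\mu)\asymp\mu^{1-1/\tau}.
\end{equation}
For the lower bound, choose $l$ with $2^{-l\tau}\asymp\mu$ and $j$ with $B_{lj}(u)=1$. Let
\[
V=\sigma_l^{-1}\xi_{lj}-a^{1-\tau}\xi\,1_{\{j=0,\,l>L\}} .
\]
Then $\Var V\le2\sigma_l^{-2}$ and $\Cov(W,V)=0$. Consequently
\[
f:=\Cov(X(\cdot),V)=B_{lj}+\big(a1_{\{j=0,\,l\le L\}}-\langle\phi,B_{lj}\rangle\big)\phi .
\]
The coefficient of $\phi$ is $O(2^{-l/2})$, so $f(u)\ge1/2$ and $\|f\|^2\le C2^{-l}$. For every $b$ we have $f(u)=\Cov(X(u)-\langle b,X\rangle,V)+\langle b,f\rangle$. The Cauchy--Schwarz inequality gives $f(u)^2\le F_u(\mu)(\Var V+\|f\|^2/\mu)$, which is the lower bound in \eqref{two}. As $\sigma_X(u,u)\ge F_u(\mu)$, it also bounds the variance from below.

For the upper bound, put $h=\mu^{1/\tau}$. Let $b$ be the reproducing kernel at $u$ of the polynomials of degree less than $r$ on an interval of length $h$ containing $u$, and let $\ell(x)=x(u)-\langle b,x\rangle$. Then $\mu\|b\|^2\le Ch^{\tau-1}$ and $|\ell(\phi)|\le Ch^r$, while $\Var\ell(Z)\le Ch^{\tau-1}$ by (V). This settles case (i).

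In case (ii), we have $|\ell(\phi_*)|\le C\min(1,(ph)^r)$. Build a function $g$ in the same way as $\phi_*$, but from $\zeta$ minus its $L^2(0,1)$ projection on the polynomials of degree less than $r$. Normalize it by $\langle g,\phi_*\rangle=1$. Then $g$ is uniformly bounded and $\langle g,\phi\rangle=0$, so $\langle g,X\rangle=\langle g,Z\rangle+W$. Applying (V) on each cell, and then Minkowski's inequality, gives $\Var\langle g,Z\rangle\le Cp^{1-\tau}$. Now replace $b$ by $b+\ell(\phi_*)g$. The term $\ell(\phi_*)W$ in $\ell(X)$ is replaced by $-\ell(\phi_*)\langle g,Z\rangle$, whose variance is at most $C(ph)^{\tau-1}p^{1-\tau}=Ch^{\tau-1}$. The penalty keeps its order. This proves \eqref{two}.

By \eqref{F} and \eqref{two}, $\sum_{j>k}\lambda_j\psi_j(u)^2\le2F_u(\lambda_k)\le Ck^{1-\tau}$ for large $k$. Hence
\[
c\mu^{1-1/\tau}\le F_u(\mu)\le\mu S_k(u)+Ck^{1-\tau}.
\]
Taking $\mu=(A/k)^\tau$ with a large constant $A$ gives $S_k(u)\ge ck$ for all $u$ and all $k\ge C$.
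\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}\label{a:lower}

If two laws have Kullback--Leibler divergence at most $1/2$, then by Pinsker's inequality the two error probabilities of any test sum to at least $1/2$. We use this repeatedly. All models below have $\alpha_0=0$, and $\eta,\eta_{lj}$ are independent standard normal variables, independent of $X$. Except in the grid bound, $t_0=t$ and the curves may be fully observed.

\paragraph{Part (a).}
Let $X=Z$, with $\tau'=\tau_0$ if $\kappa<1$ and with $\tau'$ slightly larger if $\kappa=1$. Since $B$ is not a polynomial on $(\frac14,\frac34)$, there is an $\omega\in C_c^\infty(\frac14,\frac34)$ that annihilates polynomials of degree less than $r$ and has $\int\omega B\ne0$. Put $\omega_j=2^{-lm}\omega(2^l(\cdot-t)-j)$. Let $\mathcal J$ be the set of even $j$ for which $\omega_j$ is supported in $(0,t/2)$. It has cardinality $\#\mathcal J\asymp2^l$. Take a smooth $\chi_0$ with $\chi_0=0$ on $[0,t/2]$ and $\chi_0(t)=1$. For $\vartheta\in\{0,1\}^{\mathcal J}$, let
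\[
\alpha=0,\qquad\beta(u,v)=\chi_0(u)\sum_j\vartheta_j\omega_j(v),\qquad\varepsilon=\eta\chi_0 .
\]
These models lie in $\mathcal P(C_0)$, and $Y=Y(t)\chi_0$. By (V), changing one $\vartheta_j$ gives divergence
\[
\tfrac n2\Var\langle\omega_j,Z\rangle\le Cn2^{-l(2m+\tau'+1)}.
\]
Choose $2^l\asymp n^{1/(2m+\tau'+1)}$ so that this is at most $1/2$.

The variable $Z(t)$ does not involve $\xi_{lj}$ for $j\in\mathcal J$. Hence $\|b\|_{\Gamma_{\delta,t}}^2\ge\sigma_l^2\sum_{j\in\mathcal J}\langle b,B_{lj}\rangle^2$ for every $b$. Moreover, $\langle\beta_t,B_{lj}\rangle=\vartheta_j2^{-l(m+1)}\int\omega B$. Rounding these coordinates turns an estimator of $\beta_t$ into one of $\vartheta$, and each wrong coordinate adds at least $c/n$ to the squared error. Under the uniform prior, each coordinate is wrong with probability at least $1/4$; this is Assouad's argument. So at least $\#\mathcal J/8$ coordinates are wrong with probability at least $1/7$. On that event the squared error is at least $c2^l/n\asymp n^{-(2m+\tau')/(2m+\tau'+1)}$.

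\paragraph{A common alternative for parts (b) and (c).}
Let $X$ be given by \eqref{design} with $L$ large. For $0<w\le2^{-L}/3$, put $\chi(u)=B((u-t_0)/w)$, and let $L'\ge L$ be the largest integer with $2^{L'}\le1/(3w)$. We compare the null model $\alpha=\beta=0$ with the alternative
\[
\alpha(u)=a\chi(u),\qquad\beta(u,v)=-\chi(u)\phi(v).
\]
On the support of $\chi$, all $B_{lj}$ with $l\le L'$ are constant. By \eqref{reader}, the regression function under the alternative is therefore
\begin{equation}\label{signal}
\Psi=\chi\cdot\big(aZ-aZ(t_0)-a^\tau\xi\big)=a\chi\sum_{l>L'}\sigma_l\sum_j\xi_{lj}B_{lj}-\chi W',
\end{equation}
where $W'=a(Z(t_0)-Z_{L'})+a^\tau\xi$ has $L^6$ norm at most $Ca^\tau$. By (H), $\E\|\Psi\|_{d,\kappa}^3\le C$ whenever $a^\tau w^{-\gamma}\le C$. In particular this holds for $w=2^{-L}/3$. Both models then lie in $\mathcal P(C_0)$, provided that $\E\|\varepsilon\|_{d,\kappa}^3\le C$. In each case below $\chi(t)=1$, so the two values of $\alpha(t)$ differ by $a$.

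\paragraph{Part (b).}
Use choice (i), $w=2^{-L}/3$ and $\varepsilon\equiv\eta$. Since $\Psi(t)=-a^\tau\xi$, the divergence between the two laws of $(X_i,Y_i(t))_{i\le n}$ is $na^{2\tau}/2$. It is at most $1/2$ for a suitable $a\asymp n^{-1/(2\tau)}$.

\paragraph{Part (c), the rate $n^{-1/(2q)}$.}
Let $q>2$, so that $X$ is Gaussian. Use choice (i) and $w=2^{-L}/3$, which gives $L'=L$ and $W'=W$. For $l>L$, let $\mathcal J_l$ index the $O(2^{l-L})$ bumps $B_{lj}$ that meet the support of $\chi$. With $\epsilon=(q-2)/4$, take in both models
\[
\varepsilon=\chi\Big(2^{-L\gamma}\eta+\sum_{l>L}2^{-l\gamma-\epsilon(l-L)}\sum_{j\in\mathcal J_l}\eta_{lj}B_{lj}\Big).
\]
Apply (H) with $A_l=C2^{-\epsilon(l-L)}\max_{j\in\mathcal J_l}|\eta_{lj}|$ to see that $\E\|\varepsilon\|_{d,\kappa}^3\le C$. By \eqref{signal}, adding $\Psi$ to $\varepsilon$ amounts to shifting $\eta$ by $-2^{L\gamma}W$ and $\eta_{lj}$ by $a\sigma_l2^{l\gamma+\epsilon(l-L)}\xi_{lj}$. Revealing $\xi$, the $\xi_{lj}$ and the shifted coefficients can only increase the divergence. It is therefore at most
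\[
\frac n2\Big(2^{2L\gamma}\E W^2+2^{-L}\sum_{l>L}\#\mathcal J_l\,2^{-l(q-1)+2\epsilon(l-L)}\Big)
\le Cn2^{-Lq}\sum_{i\ge0}2^{-i(q-2)/2}\le Cna^{2q}.
\]
This is at most $1/2$ for a suitable $a\asymp n^{-1/(2q)}$.

\paragraph{Part (c), the rate $p^{-\gamma/\tau}$.}
Let $p<\infty$, and let $t_0$ be a grid point nearest to $t$. Use choice (ii) with $a\asymp p^{-\gamma/\tau}$, and take $w=1/(p-1)$. For large $p$ we have $w\le2^{-L}/3$, because $2\gamma<\tau$. Also $a^\tau w^{-\gamma}\le C$ and $\chi(t)=1$.

Take $\varepsilon=0$ under the alternative. Under the null take $\varepsilon=-a^\tau\xi'\chi$, where $\xi'$ is an independent copy of $\xi$. In both models $Y$ vanishes at all grid points other than $t_0$. At $t_0$ it equals $-a^\tau\xi$ under the alternative and $-a^\tau\xi'$ under the null. Since $\phi_*$ vanishes on the grid, the grid values of $X$ are independent of $\xi$. The observations thus have the same law under both models, for every $n$. \hfill$\square$

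\begin{thebibliography}{99}
\bibitem[Armstrong et~al.(2020)]{AKK} Armstrong, T.~B., Koles\'ar, M. and Kwon, S. (2020). Bias-aware inference in regularized regression models. arXiv:2012.14823.
\bibitem[Cai and Hall(2006)]{CH} Cai, T.~T. and Hall, P. (2006). Prediction in functional linear regression. \emph{Ann. Statist.} 34, 2159--2179.
\bibitem[Crambes et~al.(2009)]{CKS} Crambes, C., Kneip, A. and Sarda, P. (2009). Smoothing splines estimators for functional linear regression. \emph{Ann. Statist.} 37, 35--72.
\bibitem[Datta and Stein(2025)]{DS} Datta, A. and Stein, M.~L. (2025). Consistent infill estimability of the regression slope between Gaussian random fields under spatial confounding. arXiv:2506.09267.
\bibitem[Johannes and Schenk(2013)]{JS} Johannes, J. and Schenk, R. (2013). On rate optimal local estimation in functional linear regression. \emph{Electron. J. Stat.} 7, 191--216.
\bibitem[Kneip et~al.(2026)]{KLO} Kneip, A., Liebl, D. and Otto, S. (2026). Combining concurrent and historical functional linear regression. arXiv:2608.19874.
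\bibitem[Kneip et~al.(2016)]{KPS} Kneip, A., Po{\ss}, D. and Sarda, P. (2016). Functional linear regression with points of impact. \emph{Ann. Statist.} 44, 1--30.
\bibitem[Koltchinskii and Mendelson(2015)]{KM} Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. \emph{Int. Math. Res. Not.}; arXiv:1312.3580.
\bibitem[Malfait and Ramsay(2003)]{MR} Malfait, N. and Ramsay, J.~O. (2003). The historical functional linear model. \emph{Canad. J. Statist.} 31, 115--128.
\end{thebibliography}

\end{document}
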